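# Integer programming supports below the Siegel bound, and a single-exponential approximation scheme for makespan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt, Brinkop, Jansen, Mnich and Stamm bound the support of optimal solutions to integer programs, and give an approximation scheme for $Q||C_{\max}$. We improve on the best known results for both problems. For every number $m$ of constraints, we lower the coefficient of the second-order term in the support bound from $m/2$ to $m/2-m/(m+4)$. For scheduling, we give a $(1+\varepsilon)$-approximation in time $2^{O(\ell/\varepsilon)}+O(N)$ when the speeds occupy $\ell$ binary orders of magnitude. For identical machines, boundedly many speeds, or bounded speed ratio, this is $2^{O(1/\varepsilon)}+O(N)$. The best previous exponent was $O(\varepsilon^{-1}\log\varepsilon^{-1})$, even for identical machines.

Throughout, $\log$ has base 2.

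## 1. Previous and new results

### 1.1 Support size

A feasible, bounded program $\min\{c^\top x: Ax=b,\ x\in\mathbb Z^n_{\ge0}\}$ with $A\in\mathbb Z^{m\times n}$ has an optimum at a vertex of its integer hull. Let $s$ be the number of nonzero entries of such a vertex, and let $A_{\max}$ be the largest 1-norm of a column of $A$.

Improving on Eisenbrand and Shmonin [2], Aliev et al. [3] used Siegel's lemma to prove $s\le m+\log\sqrt{\det AA^\top}$ for $A$ of rank $m$. Berndt et al. [1] deduced $s/m\le 1+\log A_{\max}+\frac12\log(s/m)$, and from it their main theorem,
$$s\le m\bigl(\log(3A_{\max})+\sqrt{\log A_{\max}}\bigr).$$
Solving their implicit inequality asymptotically gives the stronger benchmark
$$s\le m\left(\log A_{\max}+\tfrac12\log\log A_{\max}+1+o(1)\right).\tag{1}$$
They also show that the leading term $m\log A_{\max}$ is optimal.

Aliev, Averkov, Jones and Oertel [4] refine [3] for vertices with entries larger than 1. For fixed $m$, bounds on distinct subset sums [5, 6] improve the additive constant. To my knowledge, no earlier bound lowers the coefficient $\frac12$ in (1). Doing so for $m=1$ from distinctness of subset sums alone would improve the order $2^n/\sqrt n$ of the Erdős–Moser bound.

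**Theorem 1.** Let $s$ be the support size of a vertex of the integer hull.

**(a)** If all columns have Euclidean norm at most $\Delta$, where $\Delta\ge4$, then
$$s\le m\log\Delta+\Bigl(\frac m2-\frac m{m+4}\Bigr)\log\log\Delta+\log\log\log\Delta+O(m).$$
The implied constant is absolute, and one may take $\Delta=\max\{A_{\max},4\}$.

**(b)** Uniformly in $m$, as $A_{\max}\to\infty$,
$$s\le m\left(\log A_{\max}+\tfrac12\log\log A_{\max}+\tfrac12\log\tfrac{\pi e}4+o(1)\right),\qquad \tfrac12\log\tfrac{\pi e}4<0.55 .$$

Part (a) improves the second-order term for every fixed $m$. For one constraint, its coefficient drops from $1/2$ to $3/10$. Part (b) improves (1) however quickly $m$ grows.

### 1.2 Makespan minimization

In $Q||C_{\max}$ we assign $N$ jobs to at most $N$ machines of given speeds, minimizing the largest completion time. The following schemes achieve ratio $1+\varepsilon$ in time $2^{O(f)}+O(N)$.

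| Source | Machines | $f$ |
|---|---|---|
| [7] | identical | $\varepsilon^{-1}\log\varepsilon^{-1}\log\log\varepsilon^{-1}$ |
| [1] | arbitrary speeds | $\varepsilon^{-1}\log^3\varepsilon^{-1}\log\log\varepsilon^{-1}$ |
| [1] | $k$ distinct speeds | $k\,\varepsilon^{-1}\log\varepsilon^{-1}\log\log\varepsilon^{-1}$ |
| Jansen [8], December 2026 | identical or arbitrary speeds | $\varepsilon^{-1}\log\varepsilon^{-1}$ |

**Theorem 2.** Suppose the speeds are covered by $\ell$ intervals of the form $[v,2v]$. Then a $(1+\varepsilon)$-approximate schedule for $Q||C_{\max}$ can be computed deterministically in time
$$2^{O(\ell/\varepsilon)}+O(N).$$

Arithmetic operations, including floors and integer logarithms, have unit cost.

Theorem 2 beats [8] whenever $\ell=o(\log\varepsilon^{-1})$, for example when the speed ratio is $\varepsilon^{-o(1)}$. Under the Exponential Time Hypothesis, time $2^{O(\varepsilon^{-(1-\delta)})}+N^{O(1)}$ is impossible for every $\delta>0$, already on identical machines [9]. Whether that lower bound extends to $\delta=0$ is raised in [1]. Theorem 2 shows that for identical machines, and for all bounded $\ell$, it does not.

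**What is not proved.** The question of [1] whether $s\le m\log(cA_{\max})$ for a constant $c$ remains open. Theorem 2 does not improve on [8] when $\ell=\Omega(\log\varepsilon^{-1})$, and its constants are very large.

The proofs of the two theorems are independent.

## 2. Proof of Theorem 1

Let $a_1,\dots,a_s$ be the columns in the support of a vertex $x^*$. From now on, $A$ denotes the matrix of these columns. Put $D=s/m$. We may assume $D\ge1$.

Choose an objective for which $x^*$ is the unique minimizer, and let $c$ be its restriction to the support. Since $x^*\ge1$ on its support,
$$y\in\mathbb Z^s\setminus\{0\},\quad Ay=0,\quad y\ge-\mathbf 1\quad\Longrightarrow\quad c^\top y>0.\tag{2}$$

The earlier bounds use (2) only for $y\in\{-1,0,1\}^s$. We also use vectors with entries equal to 2. This leads to a skew set-pair condition, to which we apply the exterior-algebra method of Lovász [10] in Alon's partitioned form [11]. See [12] for related weighted inequalities.

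**Proposition 3.** Partition $[s]$ into nonempty classes $G_1,\dots,G_r$, and choose $v_1,\dots,v_r\in\mathbb R^m$ with $\|v_j\|_2\le\Delta$. Put $\lambda=\sqrt{\ln(eD)}$ and
$$\sigma^2=\frac12\sum_j\sum_{i\in G_j}\|a_i-v_j\|_2^2+2\lambda\Delta^2\sqrt{rs}.$$
Then
$$s\le\frac m2\log\left(2\pi e\Bigl(\frac{\sigma^2}m+\frac1{12}\Bigr)\right)+\frac r{D^2}.$$

*Proof.* Let $g_j=|G_j|$ and $k_j=\lfloor g_j/2+\lambda\sqrt{g_j}\rfloor$. For $u\in\{-1,0,1\}^s$, let $U_j$ be its support inside $G_j$, and let $\mu_j$ count its entries $-1$ there. Call $u$ *admissible* if $|U_j|\le k_j$ for all $j$.

**Step 1: a counting inequality.** We claim that for all $z\in\mathbb Z^m$ and all integers $0\le p_j\le k_j$,
$$\sum_{\substack{u\text{ admissible}\\ Au=z}}\ \prod_j\binom{k_j-|U_j|}{p_j-\mu_j}\le\prod_j\binom{k_j}{p_j}.\tag{3}$$

List the vectors $u$ in this sum by nondecreasing $c^\top u$. If $u$ precedes $u'$, then (2) applied to $u-u'$ shows that some entry of $u-u'$ is $-2$. So there is an $i$ with $u_i=-1$ and $u'_i=1$.

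For each $j$, choose vectors $w_i\in\mathbb R^{k_j}$, $i\in G_j$, such that any $k_j$ or fewer are independent. Let
$$V=\bigotimes_j{\bigwedge}^{p_j}\mathbb R^{k_j}.$$
For $i\in G_j$, let $F_i\subseteq V$ be spanned by the tensors whose $j$th factor is divisible by $w_i$.

Given an admissible $u$, extend each set $\{w_i:i\in U_j\}$ to a basis of $\mathbb R^{k_j}$. This induces a basis of $V$. For $i$ in the support of $u$, the space $F_i$ is spanned by the basis elements containing $w_i$. Let $V_u$ be spanned by the basis elements that contain every $w_i$ with $u_i=-1$ and no $w_i$ with $u_i=1$. Its dimension is the summand in (3), and
$$V_u\subseteq F_i\ \text{ whenever }u_i=-1,\qquad V_u\cap\sum_{i:\,u_i=1}F_i=\{0\}.$$
If $u$ precedes $u'$, it follows that $V_u\subseteq\sum_{i:\,u'_i=1}F_i$. Hence each $V_{u'}$ meets the sum of its predecessors trivially. The sum of these spaces is therefore direct, which proves (3).

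**Step 2: an entropy lower bound.** Choose a uniformly random $U\subseteq[s]$. Let $\mathcal E$ be the event that $|U\cap G_j|\le k_j$ for all $j$, and let $\rho$ be its probability. By Hoeffding's inequality, $\rho\ge(1-(eD)^{-2})^r$, so $-\log\rho\le r/D^2$.

Condition on $\mathcal E$ from now on. Give the elements of $U$ independent uniform signs, obtaining an admissible $u$. In class $j$, draw $k_j-|U_j|$ further independent uniform signs. Let $p_j$ count the minus signs among all $k_j$ signs of that class. Then
$$\Pr[p]=\prod_j2^{-k_j}\binom{k_j}{p_j},\qquad 
\Pr[u,p]=\frac{2^{-s}}\rho\prod_j2^{-k_j}\binom{k_j-|U_j|}{p_j-\mu_j}.$$
By (3), $\Pr[Au=z\mid p]\le2^{-s}/\rho$ for all $z$ and $p$. So the conditional Shannon entropy satisfies
$$\mathbb H(Au\mid p)\ge s-r/D^2.$$

**Step 3: an entropy upper bound.** Put $z(p)=\sum_j(k_j-2p_j)v_j$, and let $e_j$ be the sum of the further signs in class $j$. Then
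$$Au-z(p)=\sum_j\sum_{i\in U_j}u_i(a_i-v_j)-\sum_je_jv_j.$$
The event $\mathcal E$ is closed under taking subsets, so each $i$ lies in $U$ with conditional probability at most $1/2$. Before conditioning, $|U_j|$ has standard deviation $\sqrt{g_j}/2$, and the classes are independent. Hence
$$\mathbb E(k_j-|U_j|)\le\lambda\sqrt{g_j}+\frac{\sqrt{g_j}/2}{1-e^{-2}}\le2\lambda\sqrt{g_j}.$$
Independence of the signs and $\sum_j\sqrt{g_j}\le\sqrt{rs}$ now give $\mathbb E\|Au-z(p)\|_2^2\le\sigma^2$.

Adding an independent uniform point of $[-\frac12,\frac12)^m$ to $Au$ turns Shannon entropy into differential entropy and adds $m/12$ to this second moment. Gaussians maximize differential entropy for a given second moment. Averaging over $p$, by concavity of the logarithm,
$$\mathbb H(Au\mid p)\le\frac m2\log\bigl(2\pi e(\sigma^2/m+1/12)\bigr).\qquad\square$$

**Proof of Theorem 1(a).** Put $\theta=(\ln(eD)/D)^{1/(m+4)}\le1$.

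If $\theta\le1/3$, take as centres $v_j$ a maximal $3\theta\Delta$-separated set of columns. A volume comparison gives $r\le(1+2/(3\theta))^m\le\theta^{-m}$. If $\theta>1/3$, take the single centre $0$. In both cases $r\le\theta^{-m}\le D$, and we can assign each column to a centre within distance $3\theta\Delta$.

Since $\lambda^2=D\theta^{m+4}$, we have $\lambda\sqrt{rs}\le\sqrt m\,D\theta^2\le s\theta^2$. Thus $\sigma^2\le\frac{13}2\theta^2\Delta^2s$. As $\theta^2D\ge1$, Proposition 3 gives
$$s\le1+m\log\bigl(11\,\Delta\,\theta\sqrt D\bigr)
=1+m\log(11\Delta)+\Bigl(\frac m2-\frac m{m+4}\Bigr)\log D+\frac m{m+4}\log\ln(eD).$$
The first expression, with $\theta\le1$, shows that $D=O(\log\Delta)$. Substituting this into the second proves (a). $\square$

**Proof of Theorem 1(b).** Take $\Delta=A_{\max}$. We may assume $D\ge\log\Delta$, so $D\to\infty$. Put $\eta=D^{-1/5}$.

Obtain the centre of a column by keeping one entry of largest absolute value, rounding it towards zero to a multiple of $\eta\Delta$, and setting the other entries to zero. There are $r\le3m/\eta$ centres.

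If the kept entry has absolute value $x$, the squares of the other entries sum to at most $x(\Delta-x)\le\Delta^2/4$. Hence
$$\frac{\sigma^2}{m\Delta^2}\le\frac D2\Bigl(\frac14+\eta^2\Bigr)+2\lambda\sqrt{3D/\eta}=\Bigl(\frac18+o(1)\Bigr)D.$$
Proposition 3 gives $D\le\log\Delta+\frac12\log D+\frac12\log\frac{\pi e}4+o(1)$. In particular $D=(1+o(1))\log\Delta$, and (b) follows. $\square$

## 3. Proof of Theorem 2

Standard rounding leaves about $1/\varepsilon$ job sizes in each of $\log(1/\varepsilon)$ binary orders of magnitude below a machine's capacity. We show that, $d$ orders below the capacity, only an $O((d+1)^{-3})$ fraction of these sizes need constraints of their own. The reason is a dichotomy: either almost all jobs on each machine come from a short list of sizes, or the sizes are so diverse that only their total volume matters.

### 3.1 Set-up

Let $K=\Theta(1/\varepsilon)$ be a power of two, larger than a suitable absolute constant. It suffices to achieve ratio $1+O(1/K)$. We assume $\ell\le K$, since otherwise the scheme of [1] is fast enough.

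We use the rounding of [7, 1]. A number $a2^k/K$, with integers $k$ and $K\le a<2K$, has *level* $k$ and *type* $a$.

Let $p_{\max}$ be the largest job size and $s_{\max}$ the largest speed. Set aside all jobs shorter than $p_{\max}/(KN)$. Adding them to a fastest machine at the end costs at most $\mathrm{OPT}/K$. Round the other jobs down, and the speeds up, to numbers of the above form, and count multiplicities. The jobs occupy $O(\log(KN))$ levels.

Since $p_{\max}/s_{\max}\le \mathrm{OPT}\le Np_{\max}/s_{\max}$, we try $O(K\log(2N))$ makespans $C$ in geometric progression with ratio $1+1/K$. A machine's *capacity* is $C$ times its rounded speed, rounded up again. If $C\ge\mathrm{OPT}$, the rounded jobs fit into the capacities.

We give a test that accepts whenever the rounded jobs fit. We also show how to turn any acceptance into a packing that exceeds capacities by a factor $1+O(1/K)$. That packing is built once, for the least accepted $C$.

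The capacities occupy at most $3\ell$ levels, called *machine levels*. We use the following terms.

- A *pair* $(j,k)$ consists of a machine level $j$ and a level $k$ with $0\le j-k\le\log K$. Its *depth* is $d=j-k$.
- A level $k$ is *active* if it occurs in some pair $(j,k)$.
- A job of level $k$ is *tiny* on a machine of level $j>k+\log K$. Its size is then less than $2^j/K$.

Volumes of level-$k$ jobs, written $\operatorname{vol}$, are measured in units of $2^k/K$. So a job has volume equal to its type.

For $d\ge0$, let $\beta_d$ be the least power of two that is at least $(d+1)^3$, and put
$$\gamma_d=16\beta_d,\qquad H_d=7040\gamma_d^3,\qquad t_d=48\gamma_dH_d^2.$$
These are nondecreasing and polynomially bounded in $d$. So we may assume $K\ge t_d^2$ for all $d\le\log K$, and
$$\sum_{d\ge0}\frac{d+1}{\beta_d}=O(1),\qquad\sum_{d\ge0}t_d^2\beta_d2^{-d}=O(1).\tag{4}$$
We omit the subscript when $d$ is fixed.

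### 3.2 The dichotomy

**Lemma 4.** Fix $d\le\log K$, and let jobs with types in $[K,2K)$ be assigned to machines. There are a set $I$ of machines, sets $E,B$ of types with $|E|\le4K/\beta$ and $|B|=K/(4\beta)$, and a number $q\in\{0,1,2,4,8,\dots\}$ such that:

1. Every machine outside $I$ has fewer than $t^2$ jobs with types outside $E$.
2. Every machine in $I$ has at least $t$ jobs, and $|I|\le8qK/t$.
3. The jobs on $I$ include $q$ copies of $B$ and have volume at least $2q\operatorname{vol}B$.

*Proof.* Call a set of at least $K/\beta$ jobs of distinct types a *transversal*. Put $h=\lceil K/(\beta t)\rceil\le2K/(\beta t)$, and start with $I=\emptyset$. Run the following two procedures on the machines outside $I$, starting from $E_1=E_2=\emptyset$.

- While some machine has $t$ types outside $E_1$, mark it and add $t$ such types to $E_1$. Succeed after $h$ steps. The at most $h$ marked machines then contain a transversal.
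- While some machine has $t$ jobs of one type outside $E_2$, mark it and add that type to $E_2$. Succeed after $ht$ steps. The at most $ht$ marked machines then contain $t$ disjoint transversals.

A machine may be marked repeatedly. If one procedure succeeds, move its marked machines to $I$ and restart.

When both fail, put $E=E_1\cup E_2$, so $|E|\le2ht\le4K/\beta$. Each remaining machine has fewer than $t$ types outside $E$, and fewer than $t$ jobs of each. This proves property 1. Every machine moved to $I$ has at least $t$ jobs.

We have collected $g$ disjoint transversals, with $|I|\le gh$. If $g=0$, take $q=0$ and any $B$. Otherwise call a type *popular* if it occurs in at least $g/(2\beta)$ transversals. The transversals contain at least $gK/\beta$ jobs, and unpopular types account for at most $gK/(2\beta)$ of them. So at least $K/(2\beta)$ types are popular.

Let $B$ consist of the $K/(4\beta)$ smallest popular types, and let $q$ be the largest power of two not exceeding $\lceil g/(2\beta)\rceil$. Every popular type occurs at least $q$ times, which gives property 3. Finally $g\le4\beta q$, so $|I|\le8qK/t$. $\square$

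### 3.3 For diverse jobs, only the volume matters

Dense sets of integers have nearly continuous subset sums, a phenomenon used in algorithms for dense Subset Sum [13]. We need only the following theorem of Erdős and Graham [14]: *if $0<c_1<\dots<c_n$ are integers with greatest common divisor 1 and $n\ge2$, then every integer at least $2c_n^2/n$ is a nonnegative integer combination of them.*

**Lemma 5.** Fix $d\le\log K$. Let $Y$ be a set of at least $2K/\gamma$ integers in $[K,2K)$. For every real $T\in[HK,5HK]$, some subset of $Y$ has sum in $[T,T+H]$.

*Proof.* Take arbitrary elements until the remaining target $T'$ lies in $[16\gamma K,18\gamma K]$. This uses at most $5H$ elements, so at least $K/\gamma$ remain.

Put $w=160\gamma^2$ and round the remaining elements down to multiples of $w$. At most $2K/w$ values occur, all in $[K/2,2K)$. Call a value *rich* if at least $w/(4\gamma)=40\gamma$ elements round to it. At most $K/(2\gamma)$ elements round to other values. So there are $n\ge K/(2\gamma w)\ge2$ rich values.

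Their greatest common divisor $g$ satisfies $w\le g\le2K/n\le4\gamma w$. Since $2(2K)^2/(gn)\le16\gamma K$, the Erdős–Graham theorem shows that $g\lceil T'/g\rceil$ is a sum of rich values, with repetition allowed.

This sum is at most $20\gamma K$, so it has at most $40\gamma$ terms. We can therefore replace the terms by distinct elements that round to them. The result exceeds $T'$ by between $0$ and $4\gamma w+40\gamma w=H$. $\square$

The next lemma packs all the jobs without any spare volume. In the spirit of the absorbing method [15], it prepares flexible pieces in advance and uses them last.

**Lemma 6.** Let $X$ be a multiset of integers in $[K,2K)$. For each $d$ in some subset of $\{0,\dots,\log K\}$, suppose we are given:

- a set $B_d$ of $K/(4\beta_d)$ types and an integer $q_d\ge0$;
- at most $8q_dK/t_d$ bins, each of size at least $t_dK$, with total size $T_d\ge2q_d\operatorname{vol}B_d$.

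Suppose $X$ contains $q_d$ copies of $B_d$ for every $d$, all disjoint, and $\operatorname{vol}X\le\sum_dT_d$. Then $X$ can be packed into the bins enlarged by the factor $(1+1/K)^2$, in time $O(|X|)+K^{O(1)}$.

*Proof.* Ignore every $d$ that has no bins. For the others, $q_d\ge1$.

**Making blocks.** Fix $d$ and put
$$Q=6HK,\qquad\nu=\lfloor K/(24H\gamma)\rfloor,\qquad\tau=Q/(6\nu).$$
Then $\nu\ge K/(48H\gamma)$ and $\tau\le t$.

For an integer $o$ with $\nu\le o<5\nu$, a *block of kind $o$* consists of two disjoint sets of jobs: a left half of nominal size $o\tau$ and a right half of nominal size $Q-o\tau$. The true volume of each half must exceed its nominal size by between $0$ and $H$. A block thus has at most $6H$ jobs.

From one copy of $B$, which has $4K/\gamma$ elements, make two blocks of every kind. This uses at most $48H\nu\le2K/\gamma$ elements, so Lemma 5 applies at every step. Do the same with each copy. We get $2q$ blocks of each kind, of total nominal volume
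$$L_d=8q\nu Q\le q\operatorname{vol}B\le T_d/2.$$

Do this for every $d$, and from now on treat each half as a single item of its nominal size. This does not increase the total volume. Since nominal sizes are at least $H_dK$, restoring the true sizes at the end costs one factor $1+1/K$.

**Order of packing.** Process the values of $d$ in increasing order. We maintain that the unpacked volume is at most the total size of the unused bins. At each stage, add small dummy items to make these equal.

At stage $d$, call an unpacked item *free* unless it belongs to a block made for some $d'\ge d$. Free items have size at most $Q=Q_d$. Let $V$ be their volume.

If there are later stages, append to the bins of stage $d$ a temporary last bin of size $\sum_{d'>d}(T_{d'}-L_{d'})$. This size is at least $t_dK/2$. The resulting sizes $S_1,\dots,S_n$ satisfy
$$S_i\ge6Q,\qquad\sum_iS_i=V+L_d,\qquad n\le16qK/t\le q\nu/2.$$
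In particular $L_d\ge16nQ$.

**Packing the free items.** Fill the bins in order, moving on when the next item would raise the load above $S_i-5Q$. A bin that we leave has load greater than $S_i-6Q$. Since $\sum_i(S_i-6Q)\ge V$, all free items are placed. The remaining gaps $g_i$ satisfy $g_i\ge5Q$ and $\sum_i g_i=L_d$.

**Filling the gaps.** Let $W_0=0$, and let $W_i$ be $g_1+\dots+g_i$ rounded up to a multiple of $\tau$. Then $W_n=L_d$. The differences $w_i=W_i-W_{i-1}$ satisfy
$$4Q\le w_i\le g_i+\tau,\qquad w_n\le g_n.$$

For each $1\le i<n$, choose two unused blocks whose kinds sum to $W_i/\tau$ modulo $6\nu$. To see that this is possible, note that fewer than $2n\le q\nu$ blocks have been used. A kind with fewer than two blocks left has lost at least $q$. So the set $O$ of kinds with at least two blocks left has more than $3\nu$ elements. Hence $O$ meets $W_i/\tau-O$ in $\mathbb Z/6\nu\mathbb Z$.

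Put the two left halves into bin $i$ and the two right halves into bin $i+1$. After all these choices, the halves in bin $i$ have total size at most $4Q\le w_i$, and this total is congruent to $w_i$ modulo $Q$. Add whole blocks to reach exactly $w_i$. Since $\sum_iw_i=L_d$, this uses exactly the remaining blocks.

Every real bin now has load at most $S_i+\tau\le(1+1/K)S_i$. The temporary bin has load at most its size. Declaring its contents unpacked therefore restores the invariant.

**Time.** The blocks of one copy of $B_d$ are found by subset-sum dynamic programming in time $K^{O(1)}$, and then copied. To choose pairs of kinds, keep for each residue a pointer that advances past pairs that are no longer available. Dummy items are handled in bulk, and free items bound for the temporary bin need not be touched. There are at most $|X|$ real bins, so the remaining work is linear. $\square$

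### 3.4 Integer programs with weighted rows

The following is the halving algorithm of Jansen and Rohwedder [16], with a separate scale for each row.

**Lemma 7.** Let $M$ be an integer matrix with $n$ columns. Let $\omega_i\ge1$ satisfy $\sum_i|M_{ij}|/\omega_i\le1$ for every column $j$. If $Mx=b$ has a solution $x\in\mathbb Z_{\ge0}^n$ with $\|x\|_1\le U$, then a nonnegative integer solution can be found in time polynomial in $n$, $\log U$ and $\prod_i(9\omega_i)$.

*Proof.* The Beck–Fiala theorem [17] states that real vectors of 1-norm at most $a$ can be signed so that their sum has maximum norm at most $2a$.

Divide row $i$ by $\omega_i$ and append a row of ones. Given $y\in\mathbb Z_{\ge0}^n$, apply the theorem to the columns where $y$ is odd. This splits $y$ into nonnegative integer vectors $y'+y''$ with
$$|(My'-My'')_i|\le4\omega_i,\qquad\bigl|\|y'\|_1-\|y''\|_1\bigr|\le4.$$
Split $x$ repeatedly in this way. By induction, every piece $y$ after $h$ rounds satisfies $\|y\|_1\le2^{-h}U+4$, and $My$ lies in the box
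$$R_h=\{z\text{ integral}:|z_i-2^{-h}b_i|\le4\omega_i\text{ for all }i\}.$$

For $h=\lceil\log U\rceil$, let $P_h$ consist of the sums of at most five columns that lie in $R_h$. For smaller $h$, compute $P_h=(P_{h+1}+P_{h+1})\cap R_h$, keeping one witness for each point. Then $b\in P_0$, and each box has at most $\prod_i(9\omega_i)$ points. $\square$

### 3.5 The test

For a pair of depth $d$, divide the types $[K,2K)$ into consecutive *intervals* of length $\beta_d$. The *cells* of an active level $k$ are the intervals of its pair of least depth. Since the $\beta_d$ are nondecreasing powers of two, each cell lies inside one interval of every pair $(j,k)$.

Let $\Gamma$ be the set of integers in $[0,4KN]$ with at most $1+\log K$ significant binary digits. Then $|\Gamma|=O(K\log(KN))$.

**Guesses.** Enumerate all choices of the following data.

- For each pair $(j,k)$: sets $E_{jk},B_{jk}$ and a number $q_{jk}\le N$ of the form given in Lemma 4.
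- For each cell: one of its types, called its *threshold*.
- For each active level $k$: a number $Z_k\in\Gamma$, bounding the volume of its jobs that are scheduled as tiny jobs.
- For each machine level $j$: a number $S_j\in\Gamma$, the space reserved there for tiny jobs, in units of $2^j/K$.

For an inactive level $k$, let $Z_k$ be the total volume of its jobs. Discard the guess unless
$$\sum_{k'\ge k}Z_{k'}2^{k'}\le(1+1/K)^2\sum_{j>k+\log K}S_j2^j\qquad\text{whenever }Z_k>0.\tag{5}$$
For every pair, set aside $q_{jk}$ copies of $B_{jk}$ from the jobs of level $k$, and call them *kit jobs*. Discard the guess if this is impossible.

**Configurations.** A configuration for a machine of capacity $c$ and level $j$ contains, for each pair $(j,k)$ of depth $d$:

- any number of *exact slots*, each labelled by a type in $E_{jk}$;
- at most $t_d^2$ *coarse slots*, each labelled by an interval of the pair;
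- at most one *bin*, of integer size at least $t_dK$ in units of $2^k/K$.

It also contains a *reserve*, a nonnegative integer multiple of $2^j/K$. A coarse slot is counted at the left endpoint of its interval. The total size of the slots, bins and reserve must be at most $c+2^j/K$, which is at most $2^{j+1}$.

**Routing.** A type of an active level $k$ is *tracked* if it is a threshold or belongs to some $E_{jk}$. Each non-kit job of level $k$ goes to a slot of level $k$ or to the *pool* of level $k$, by these rules.

- A job of untracked type goes to the pool if its type is below its cell's threshold. Otherwise it goes to its cell.
- A job of tracked type may go to the pool, to its cell, or to an exact slot of its type.
- From a cell, a job goes to a coarse slot whose interval contains that cell.

**The integer program.** There is a nonnegative integer variable for each configuration of each capacity. There is also one for each routing option in the last two rules, counting the jobs that use it. Untracked types contribute only constants. The constraints are as follows.

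- **(C1)** For each capacity, the number of configurations equals the number of machines.
- **(C2)** Jobs are conserved at each tracked type and each cell. For each pair and slot label, the number of arriving jobs equals the number of such slots.
- **(C3)** Each pair has at most $\lfloor8q_{jk}K/t_d\rfloor$ bins. Their total size $T_{jk}$ is at least $2q_{jk}\operatorname{vol}B_{jk}$.
- **(C4)** For each active level $k$, the kit and pool jobs have total volume at most $\sum_jT_{jk}+Z_k$.
- **(C5)** For each machine level $j$, the reserves total at least $S_j$ units of $2^j/K$.

Add slack variables and run Lemma 7 with $U=(KN)^{O(1)}$ and the weights given in Section 3.7. The test accepts if it finds a solution for some guess.

### 3.6 Correctness

**If the rounded jobs fit, the test accepts.** Fix a packing. For each pair $(j,k)$, apply Lemma 4 to the level-$k$ jobs on level-$j$ machines. This gives $I_{jk},E_{jk},B_{jk},q_{jk}$.

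A machine in $I_{jk}$ gets a bin equal to the volume of its level-$k$ jobs. Any other machine of level $j$ gets an exact slot for each level-$k$ job with type in $E_{jk}$, and a coarse slot for each other level-$k$ job. A machine's reserve is its tiny load, rounded up. By Lemma 4 these are valid configurations, and (C1) and (C3) hold.

Choose the kit jobs of $(j,k)$ among the jobs on $I_{jk}$. The pool of an active level consists of its other jobs in bins, together with its tiny jobs. Let $Z_k$ be the tiny volume of level $k$, rounded up in $\Gamma$. Let $S_j$ be the total reserve of level $j$, rounded down in $\Gamma$. Then (C4) and (C5) hold. So does (5), because tiny jobs of level at least $k$ lie on machines of level greater than $k+\log K$.

It remains to choose the thresholds. Whenever a cell contains a pool job that is larger than a job of the same cell in a coarse slot, exchange their roles. The slot's label stays valid and the pool volume decreases. We leave the configurations and the numbers $Z_k,S_j$ unchanged, so the constraints already checked remain true.

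When no exchange is left, each cell has a type that is at least the type of each of its pool jobs, and at most the type of each of its jobs in coarse slots. Take this as the threshold. Jobs of untracked types never occupy exact slots, so they now obey the first routing rule. Hence (C2) holds.

This solution, including its slack variables, has 1-norm $(KN)^{O(1)}$. So the test accepts.

**An accepted solution gives a packing.** Give the machines their configurations and fill the slots according to the routing. A job in a coarse slot exceeds the slot's counted size by less than $\beta_d2^k/K$. By (4), the total excess on a machine of level $j$ is at most
$$\frac{2^j}K\sum_dt_d^2\beta_d2^{-d}=O(2^j/K).$$

For each active level $k$, remove pool jobs one at a time until the removed volume is at least $Z_k$ or the pool is empty. The kit jobs and the remaining pool have volume at most $\sum_jT_{jk}$. In the first case this follows from (C4), and in the second from (C3). Lemma 6 packs them into the bins of level $k$, enlarged by the factor $(1+1/K)^2$.

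From each level where jobs were removed, put the last removed job on a fastest machine. By (5) these jobs are tiny there. Their levels are distinct, so together they use at most a $2/K$ fraction of its capacity.

The jobs still unassigned at any level $k$, active or not, now have volume at most $Z_k$. Order these jobs, and the machines, by decreasing level. Give each machine in turn the next jobs until their total size is at least $(1+1/K)^2$ times its reserve. By (5) and (C5), every level-$k$ job is placed before the machines of level greater than $k+\log K$ run out. So each of these jobs is tiny on its machine, and each enlarged reserve is exceeded by at most one tiny job.

All jobs are now placed, and every load is at most $1+O(1/K)$ times the capacity.

### 3.7 Running time

**Guesses.** For a pair of depth $d$, there are $2^{O((d+1)K/\beta_d)}$ choices of $E_{jk}$, of $B_{jk}$, and of one threshold per interval. By (4), this gives $2^{O(\ell K)}$ choices in total.

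There are $h=O(\ell\log K)$ numbers $q_{jk},Z_k,S_j$, each with $O(K\log(KN))$ possible values. We have $(\ln N)^h\le4^hh!\,N^{1/4}$, and $\ell\le K$ gives $h\log(hK)=O(\ell\log^2K)$. So there are at most $2^{O(\ell K)}N^{1/4}$ guesses.

**Columns.** A pair of depth $d$ has at most $5K/\beta_d$ slot labels. A configuration uses each label at most $2^{d+1}$ times, and its bins have size at most $2K^2$. By (4), there are $2^{O(K)}$ configurations per capacity.

**Rows.** Use the following weights.

| Rows | Number | Weight $\omega$ |
|---|---|---|
| capacities, tracked types, cells | $O(\ell K)$ | $4$ |
| slot labels of a pair of depth $d$ | at most $5K/\beta_d$ | $2^{d+3}$ |
| (C3), (C4), (C5) | $O(\ell\log K)$ | $K^3$ |

On a machine of level $j$, a slot of depth $d$ has size at least $2^{j-d}$. So the slots of one configuration satisfy $\sum2^{-d}\le2$. Its column therefore has weighted norm at most
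$$\tfrac14+\tfrac14+O(K^2\log K)/K^3\le1.$$
Routing and slack columns also have weighted norm at most 1. By (4),
$$\sum_i\log(9\omega_i)=O(\ell K)+O\Bigl(\ell K\sum_d\frac{d+1}{\beta_d}\Bigr)+O(\ell\log^2K)=O(\ell K).$$

Lemma 7 thus takes time $2^{O(\ell K)}\log^{O(1)}(2N)$ per guess. All tests together take time
$$2^{O(\ell K)}N^{1/2}\le2^{O(\ell K)}+N.$$
Rounding, counting and building the one final packing take $O(N)+2^{O(\ell K)}$ further operations. This proves Theorem 2. $\square$

## References

1. S. Berndt, H. Brinkop, K. Jansen, M. Mnich, T. Stamm. New support size bounds for integer programming, applied to makespan minimization on uniformly related machines. ISAAC 2023; arXiv:2305.08432.
2. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34 (2006).
3. I. Aliev, J. De Loera, F. Eisenbrand, T. Oertel, R. Weismantel. The support of integer optimal solutions. *SIAM J. Optim.* 28 (2018).
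4. I. Aliev, G. Averkov, W. Jones, T. Oertel. Optimal proximity bound and product function estimates in integer linear programming. arXiv:2606.13579.
5. Q. Dubroff, J. Fox, M. W. Xu. A note on the Erdős distinct subset sums problem. *SIAM J. Discrete Math.* 35 (2021).
6. Z. Gu. Gaussian lower bounds for distinct subset sums in higher dimensions. arXiv:2610.26970.
7. S. Berndt, M. Deppert, K. Jansen, L. Rohwedder. Load balancing: the long road from theory to practice. ALENEX 2022.
8. K. Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761.
9. L. Chen, K. Jansen, G. Zhang. On the optimality of exact and approximation algorithms for scheduling problems. *J. Comput. Syst. Sci.* 96 (2018).
10. L. Lovász. Flats in matroids and geometric graphs. In *Combinatorial Surveys*, Academic Press, 1977.
11. N. Alon. An extremal problem for sets with applications to graph theory. *J. Combin. Theory Ser. A* 40 (1985).
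12. A. Scott, E. Wilmer. Combinatorics in the exterior algebra and the Bollobás two families theorem. arXiv:1907.06019.
13. Z. Galil, O. Margalit. An almost linear-time algorithm for the dense subset-sum problem. *SIAM J. Comput.* 20 (1991).
14. P. Erdős, R. L. Graham. On a linear diophantine problem of Frobenius. *Acta Arith.* 21 (1972).
15. V. Rödl, A. Ruciński, E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combin. Probab. Comput.* 15 (2006).
16. K. Jansen, L. Rohwedder. On integer programming, discrepancy, and convolution. *Math. Oper. Res.* 48 (2023).
17. J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3 (1981).
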